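\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\GA}{{\rm GA}}
\newcommand{\EA}{{\rm EA}}
\newcommand{\TA}{{\rm TA}}
\newcommand{\IA}{{\rm IA}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\FT}{{\rm FT}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\Ga}{\mathbb{G}_a}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Strongly residual coordinates and\\ formally tame automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
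Lewis proved that, over a domain $A$ of characteristic zero, the strongly residual coordinates built from elementary automorphisms of the plane over $A^{[m]}[x,x^{-1}]$ are coordinates. We extend this, over any domain, to the {\em formally tame} automorphisms, which are only required to factor over $A^{[m]}((x))$. We then prove the converse over any field: for $m=1$, the theorem holds for a group containing Lewis's if and only if that group consists of formally tame automorphisms. The same is true for $m\geq2$ among groups stable under the substitutions $x\mapsto x^N$. We also show that Lewis's theorem fails when the plane is replaced by $n$-space, for every $n\geq3$, and that a strongly residual coordinate in three variables can be generated by elementaries over $A[x,x^{-1}]$ without being a coordinate.
\end{abstract}

\section{Introduction}

Rings are commutative with one, and $A^{[n]}$ denotes a polynomial ring in $n$ variables over $A$. A polynomial is a {\em coordinate} if it is a component of an automorphism, and a tuple is a {\em partial system of coordinates} if it can be completed to an automorphism. One would like to test these properties separately on pieces of the base. Lewis \cite{Lewis} studied the case in which the base $A[x]$ is cut into two pieces.

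\begin{definition}
We call $f\in A[x]^{[n]}$ a {\em strongly residual coordinate} if its images in $A^{[n]}$ (modulo $x$) and in $A[x,x^{-1}]^{[n]}$ are both coordinates.
\end{definition}

In two variables, over a domain of characteristic zero, such polynomials are coordinates \cite[Theorem 1]{Lewis}. Over $\IC[x]$ they always become coordinates when one variable is added, by a theorem of El Kahoui and Ouali \cite{EO} that was extended by Dutta and Lahiri \cite{DL}. The extra variable cannot always be dropped. The equation of the recent counterexample to cancellation \cite{OpenAI}, generalized in \cite{ADWW}, is a strongly residual coordinate of $\IC[x]^{[4]}$ that is not a coordinate.

The usual source of examples is the following. Take an automorphism $w=(w_1,\ldots,w_n)$ over $A[x,x^{-1},y]$ whose components involve no negative powers of $x$. Then
\begin{equation}\label{construction}
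f=y+xQ(w_1,\ldots,w_n)
\end{equation}
is a strongly residual coordinate for every $Q\in A[x]^{[n]}$. The V\'en\'ereau polynomial arises in this way from the Nagata map; see \cite{Vtype,BP} for cases in which its relatives are known to be coordinates. Main Theorem 2 of \cite{Lewis} shows that $f$ is a coordinate when $n=2$ and $w$ is obtained by clearing denominators in a product of elementary automorphisms. For $n\geq3$, Main Theorem 1 of \cite{Lewis} reaches this conclusion under an additional hypothesis on the factors.

This leaves three questions, which we answer here.
\begin{enumerate}
\item {\em For $n=2$, how far can the group of elementaries be enlarged?} Over a field $k$, it can be enlarged exactly to the group of automorphisms that become tame over $k[y]((x))$ (Theorem \ref{criterion}). There is a corresponding statement for several variables $y$ (Theorem \ref{groups}).
\item {\em Can the additional hypothesis be removed for $n\geq3$?} It cannot, for any such $n$ and any nonzero $A$ (Main Theorem \ref{mt3}).
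\item {\em For $n=2$, may the elementaries also move $y$?} They may not (Corollary \ref{threevariables}).
\end{enumerate}
The criterion in the first answer concerns groups, and it does not decide every individual polynomial \eqref{construction}. In particular, we do not settle the status of the V\'en\'ereau polynomial.

For the positive result we factor $w$ into blow-ups along coordinate lines, in the spirit of Sathaye \cite{Sathaye}, and then use the idea behind Lewis's Main Theorem 1. The negative results use Makar-Limanov's method of degenerating additive group actions \cite{ML,DHM}. As in Derksen's treatment of the Russell cubic and in \cite{OpenAI}, we confine invariants to one side of a filtration. The main point is that the leading forms of {\em any} automorphism that is not formally tame supply such a filtration.

\section{Preliminaries}

Fix $m\geq1$, and put
$$R=A[x],\qquad S=A[x,x^{-1}],\qquad D=A[y_1,\ldots,y_m],\qquad \Lambda=D((x)).$$
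Thus $R^{[m]}=D[x]$ and $S^{[m]}=D[x,x^{-1}]\subset\Lambda$. When $m=1$ we write $y$ for $y_1$. A bar denotes reduction modulo $x$. Automorphisms are written as tuples and composed as maps; $\phi(y_j)$ is the $y_j$-component of $\phi$, and $J\phi$ is its Jacobian determinant. We use the following groups.
\begin{enumerate}
\item $\GA_n$ is the group of all automorphisms in $n$ variables. Elements of $\GA_n(S^{[m]})$ act on $z_1,\ldots,z_n$, and are regarded as elements of $\GA_{m+n}(S)$ fixing each $y_j$.
\item $\EA_n$ is generated by the {\em elementaries}, which add to one variable a polynomial in the others, and $\TA_n=\langle\EA_n,\GL_n\rangle$ is the tame group.
\item $\IA_n(R)$ is the kernel of $\GA_n(R)\to\GA_n(A)$.
\item Writing $\delta_\tau=(x^{\tau_1}z_1,\ldots,x^{\tau_n}z_n)$ for $\tau\in\IZ^n$, we set
\begin{align*}
E&=\langle\EA_2(S^{[m]}),\ \GL_2(D),\ \delta_\tau\ (\tau\in\IZ^2)\rangle,\\
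\hat E&=\langle\EA_2(\Lambda),\ \GL_2(D),\ \delta_\tau\ (\tau\in\IZ^2)\rangle.
\end{align*}
\end{enumerate}

\begin{definition}
The elements of $\FT=\GA_2(S^{[m]})\cap\hat E$ are called {\em formally tame}.
\end{definition}

\begin{definition}
An automorphism is {\em integral} if its components involve no negative powers of $x$. (Nothing is required of its inverse.) A subgroup $H\leq\GA_n(S^{[m]})$ is {\em admissible} if, for every integral $w\in H$ and every $\alpha\in\IA_{m+n}(R)$, the $y$-components of $\alpha\circ w$ form a partial system of coordinates over $R$.
\end{definition}

\begin{remark}\label{test}
Let $A=k$ be a field and $m=1$. Then $D$ is Euclidean, and so is $\Lambda$, with respect to the degree of the lowest coefficient. Hence $E$ is generated by elementary and diagonal automorphisms, and $\FT=\GA_2(S[y])\cap\TA_2(\Lambda)$.

We will use two standard facts \cite{Furter}, \cite[\S5.1]{Essen}. Let $(u_1,u_2)$ be an automorphism over a domain, with $\deg u_1\leq\deg u_2$ and $\deg u_2\geq2$. By the Jung--van der Kulk theorem, the top homogeneous forms of its components satisfy $U_2=\mu U_1^d$ for some $d\geq1$ and some $\mu$ in the fraction field. If the automorphism is tame and $d\geq2$, then $\mu$ belongs to the domain.
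\end{remark}

The full statements of our results are the Main Theorems of section \ref{maintheorems}, and section \ref{calculations} contains the lemmas needed to prove them. Before that we give two simpler versions, an example and an application. These are not used in the proofs of the Main Theorems.

\begin{theorem}\label{criterion}
Let $A=k$ be a field and $m=1$. For $\phi\in\GA_2(S[y])$, the following are equivalent.
\begin{enumerate}
\item $\phi$ is tame over $k[y]((x))$.
\item For every integral $w\in\langle E,\phi\rangle$ and every $Q\in R^{[2]}$, the polynomial $y+xQ(w_1,w_2)$ is a coordinate over $R$.
\item For every integral $w\in E\phi E$ and every $d\geq2$, the polynomial $y+xw_2^d$ is a coordinate over $R$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Remark \ref{test}, condition (1) says that $\phi\in\FT$. It implies (2) by Main Theorem \ref{mt1}. Clearly (2) implies (3), and (3) implies (1) by Main Theorem \ref{mt2}.
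\end{proof}

\begin{theorem}\label{groups}
The group $\FT$ is admissible for every domain $A$. Conversely, let $A$ be a field and $E\leq H\leq\GA_2(S^{[m]})$. If $m\geq2$, assume that $H$ is stable under the substitutions $x\mapsto x^N$ for $N\geq1$, as $E$ and $\FT$ are. Then $H$ is admissible if and only if $H\leq\FT$.
\end{theorem}
\begin{proof}
The first assertion is the case $\ell=0$ of Main Theorem \ref{mt1}. If $H\not\leq\FT$, apply Main Theorem \ref{mt2} to an element of $H\setminus\FT$.
\end{proof}

\begin{example}
Let $A=k$ and $m=1$. For $0\neq q\in k[x,y]$ and $N\geq0$, put $p=x^{-N}(qz_2+z_1^2)$ and
\begin{align*}
\nu&=(z_1+qp,\ z_2-2z_1p-qp^2)\\
&=(z_1,z_2-z_1^2/q)\circ(z_1+x^{-N}q^2z_2,z_2)\circ(z_1,z_2+z_1^2/q).
\end{align*}
The top forms satisfy $U_2=-U_1^2/q$. So $\nu$ is formally tame exactly when $q\in\Lambda^*$, that is, when the lowest $x$-coefficient of $q$ does not involve $y$. For $q=1+xy$, the map $\nu$ is wild over $S[y]$, and yet $\langle E,\nu\rangle$ is admissible. For $q=y$ or $q=y^2-x$, this group is not admissible.
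\end{example}

The next proof degenerates tame automorphisms to a wild one. This idea is due to Edo and Poloni \cite{EP}; we adjust their family so that it works in every characteristic.

\begin{corollary}\label{threevariables}
Let $A=k$ be any field. There is $\theta\in\EA_3(S)$ such that $\theta(y)$ lies in $R[y,z_1,z_2]$ and is congruent to $y$ modulo $x$, but is not a coordinate over $R$.
\end{corollary}
\begin{proof}
Choose $a\in\{2,4,5\}$ such that $a$ and $b=\binom{a+1}{2}$ are nonzero in $k$. With a new variable $\epsilon$, set
$$g_1=y^a+a\epsilon z_1,\qquad g_2=y^{a+1}+(a+1)\epsilon yz_1+\epsilon^2z_2,\qquad \Delta=\epsilon^{-2}(g_2^a-g_1^{a+1}).$$
The binomial formula shows that $\Delta$ is polynomial in $\epsilon$, with constant term $\Delta_0=y^{a^2-a}(ay^{a-1}z_2-bz_1^2)$. Let $G=(y,g_1,g_2)$ and
$$\Psi_\epsilon=G^{-1}\circ\bigl(y+\epsilon^{-1}(z_2^a-z_1^{a+1}),z_1,z_2\bigr)\circ G\in\EA_3(k[\epsilon,\epsilon^{-1}]).$$
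This map sends $y$ to $y+\epsilon\Delta$ and fixes $g_1$ and $g_2$. Solving these conditions for the other two components, we find that they are polynomial in $\epsilon$, and that
$$\Psi_0=\Bigl(y,\ z_1-y^{a-1}\Delta_0,\ z_2-(a+1)z_1\Delta_0+\frac ba\,y^{a-1}\Delta_0^2\Bigr).$$
By Lemma \ref{inverse} below, $\Psi_\epsilon\in\GA_3(k[\epsilon])$. The top forms of $\Psi_0\in\GA_2(k[y])$ satisfy $U_2=\frac ba y^{1-a}U_1^2$, so $\Psi_0$ is not formally tame. Theorem \ref{criterion} therefore gives $\psi,\psi'\in E$ and $\alpha=(y+xz_2^d,z_1,z_2)$ such that $w=\psi\circ\Psi_0\circ\psi'$ is integral and $f=(\alpha\circ w)(y)$ is not a coordinate.

The map $\gamma_\epsilon=\psi'^{-1}\circ\Psi_0^{-1}\circ\Psi_\epsilon\circ\psi'\in\GA_3(S[\epsilon])$ and its inverse are the identity modulo $\epsilon$. Hence $\gamma_{x^N}\in\IA_3(R)$ for large $N$. Put
$$\theta=\alpha\circ\psi\circ\Psi_{x^N}\circ\psi'=\alpha\circ w\circ\gamma_{x^N}.$$
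Then $\theta(y)=f\circ\gamma_{x^N}$ has the stated properties. Diagonal maps normalize $\EA_3(S)$, so composing $\theta$ on the left with a diagonal map fixing $y$ brings it into $\EA_3(S)$ without changing $\theta(y)$.
\end{proof}

\section{Main results}

Lemmas \ref{inverse}--\ref{push} lead to Main Theorem \ref{mt1}. The remaining lemmas, which can be read independently, lead to Main Theorems \ref{mt2} and \ref{mt3}.

\subsection{Calculations}\label{calculations}

We begin with a well known fact.

\begin{lemma}\label{inverse}
Let $O$ be a domain and $0\neq x\in O$. If $g\in\GA_n(O_x)$ has components in $O^{[n]}$ and $Jg\in O^*$, then $g\in\GA_n(O)$.
\end{lemma}
\begin{proof}
After a translation, $g$ fixes the origin. Its formal inverse then has coefficients in $O$, and coincides with its polynomial inverse.
\end{proof}

In the next three lemmas $A$ is a domain, and $O$ is either $D[x]$ or $D[[x]]$. Put $\sigma=(xz_1,z_2)$, and let $\M(O)$ be the monoid of all products
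$$w=g_0\circ\sigma\circ g_1\circ\cdots\circ\sigma\circ g_r,\qquad g_i\in\GA_2(O).$$
Such a product is integral. Its {\em length} $r$ is the $x$-adic order of $Jw$.

\begin{lemma}\label{division}
If $w\in\M(O)$, $\tau\in\IZ^2$ and $\delta_\tau\circ w$ is integral, then $\delta_\tau\circ w\in\M(O)$.
\end{lemma}
\begin{proof}
The monoid is stable under exchanging the two components and under multiplying one of them by $x$. So it suffices to show that $(w_1/x,w_2)\in\M(O)$ whenever $x$ divides $w_1$. We induct on the length $r$. The case $r=0$ does not occur, so write $w=g\circ\sigma\circ u$ with $g=(g_1,g_2)\in\GA_2(O)$ and $u$ of length $r-1$. The hypothesis says that $\bar g_1(0,\bar u_2)=0$.

Suppose first that $\bar g_1(0,z_2)$ is the zero polynomial. Then $g'=\sigma^{-1}\circ g\circ\sigma$ is integral, so it lies in $\GA_2(O)$ by Lemma \ref{inverse}. Thus $(w_1/x,w_2)=g'\circ u\in\M(O)$.

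Otherwise $\bar u_2$ is a root of a nonzero polynomial over the domain $D$, so $\bar u_2=c\in D$. By induction, $u'=(u_1,(u_2-c)/x)\in\M(O)$. Put $e=g_2(0,c)$ and
$$g'=\left(\frac{g_1(xz_1,c+xz_2)}{x},\ \frac{g_2(xz_1,c+xz_2)-e}{x}\right).$$
This map is integral and $Jg'=Jg$, so again $g'\in\GA_2(O)$. Hence
$$(w_1/x,w_2)=(z_1,e+xz_2)\circ g'\circ u'\in\M(O).\qedhere$$
\end{proof}

\begin{lemma}\label{chain}
If $w\in\M(D[x])$, $\phi\in\FT$ and $\phi\circ w$ is integral, then $\phi\circ w\in\M(D[x])$.
\end{lemma}
\begin{proof}
Let $\mathcal G$ be the set of all $\delta_\tau\circ u$ with $\tau\in\IZ^2$ and $u\in\M(D[[x]])$. We claim that $\hat E\circ\mathcal G\subset\mathcal G$. If $u\in\mathcal G$, then $\delta_\tau\circ u\in\M(D[[x]])$ as soon as both entries of $\tau$ are large. If $\Phi$ is elementary over $\Lambda$ or lies in $\GL_2(D)$, then such a $\tau$ can be chosen with $\delta_\tau\circ\Phi\circ\delta_\tau^{-1}\in\GA_2(D[[x]])$. Indeed, take $\tau_1\gg\tau_2$ if $\Phi$ is elementary in $z_1$, take $\tau_2\gg\tau_1$ if it is elementary in $z_2$, and take $\tau_1=\tau_2$ if $\Phi\in\GL_2(D)$. Then $\delta_\tau\circ\Phi\circ u\in\M(D[[x]])$, which proves the claim. By Lemma \ref{division}, $\phi\circ w\in\M(D[[x]])$.

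It remains to see that every $u\in\M(D[[x]])\cap\GA_2(S^{[m]})$ lies in $\M(D[x])$. In length zero this follows from Lemma \ref{inverse}. Otherwise write $u=g\circ\sigma\circ u'$ in $\M(D[[x]])$, with $g\in\GA_2(D[[x]])$. Then $\bar g\in\GA_2(D)$, and $x$ divides the first component of $\bar g^{-1}\circ u$. By Lemma \ref{division}, $\sigma^{-1}\circ\bar g^{-1}\circ u$ lies in $\M(D[[x]])\cap\GA_2(S^{[m]})$. It is shorter than $u$, so induction applies.
\end{proof}

The next lemma is a form of Lewis's Main Theorem 1. Let $\Gamma$ be the group of all $\alpha\in\GA_{m+2}(R)$ with $\alpha(y_j)\equiv y_j\pmod x$ for every $j$. It contains $\GA_2(D[x])$, and reduction modulo $x$ shows that $\Gamma=\GA_2(D)\circ\IA_{m+2}(R)$.

\begin{lemma}\label{push}
If $\alpha\in\Gamma$ and $w\in\M(D[x])$, then $\alpha\circ w=w'\circ\theta$ for some $w'\in\M(D[x])$ and $\theta\in\IA_{m+2}(R)$.
\end{lemma}
\begin{proof}
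In length zero, $\alpha\circ w\in\Gamma$ and we are done. Otherwise let $w=g\circ\sigma\circ u$ with $g\in\GA_2(D[x])$, and write $\alpha\circ g=g'\circ\beta$ with $g'\in\GA_2(D)$ and $\beta\in\IA_{m+2}(R)$. The $z_1$-component of $\beta\circ\sigma$ is divisible by $x$. So $\beta'=\sigma^{-1}\circ\beta\circ\sigma$ is integral, and it lies in $\Gamma$ by Lemma \ref{inverse}. Now $\alpha\circ w=g'\circ\sigma\circ(\beta'\circ u)$, and we conclude by induction on the length.
\end{proof}

We turn to the obstruction. Let $\kappa$ be a field and $C=\kappa[[s,t]]$, where $t$ is a finite, possibly empty, list of variables. Give positive rational weights to $s$, to the variables $t$ and to a further variable $Y$. Polynomial variables such as the $z_i$ may have arbitrary rational weights. For a nonzero polynomial $g$ over $\kappa[[s,t,Y]][s^{-1}]$, let $v(g)$ be the least weight of a monomial of $g$, and let the {\em initial form} $g^*$ be the sum of the terms of that weight. Then $v$ is a valuation, and the graded ring of $C_s=C[s^{-1}]$ is $\gr C_s=\kappa[s^{\pm1},t]$.

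A $\Ga$-action on an algebra $P$ is an algebra homomorphism $\rho_\lambda:P\to P[\lambda]$ with $\rho_0=\id$ and $\rho_{\lambda'}\rho_\lambda=\rho_{\lambda+\lambda'}$. If $P$ is a domain, every factor of a nonzero invariant is invariant, because the degree in $\lambda$ is additive. The following lemma is the usual homogenization of an action (compare \cite{DHM}).

\begin{lemma}\label{homogenize}
Let $C'$ be either $C_s$ or a trivially valued field, and let $X$ be a finite list of weighted variables. Given a nontrivial $\Ga$-action $\rho$ on the $C'$-algebra $C'[X]$, there is a nontrivial $\Ga$-action on the $(\gr C')$-algebra $(\gr C')[X]$ that fixes $g^*$ for every nonzero invariant $g$ of $\rho$.
\end{lemma}
\begin{proof}
Give $\lambda$ the least weight for which $v(\rho_\lambda(X_i))\geq v(X_i)$ for all $i$. This exists because $\rho$ is nontrivial. Then $\rho_\lambda$ does not decrease $v$, so it induces a graded homomorphism $(\gr C')[X]\to(\gr C')[X][\lambda]$, which fixes the initial forms of invariants. If $\lambda'$ is given the same weight as $\lambda$, the two identities defining an action pass to the graded rings. By minimality of the weight, the image of some $X_i$ involves $\lambda$.
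\end{proof}

For a field $K$, call $c\in K[T_1,\ldots,T_n]$ {\em rigid} if no nontrivial $\Ga$-action on this $K$-algebra fixes $c$.

\begin{lemma}\label{rigid}
The polynomial $c$ is rigid in each of the following cases.
\begin{enumerate}
\item For some weights, $c^*$ is a nonzero multiple of a monomial involving every $T_i$.
\item $n=2$ and $c=P(T_2)-\mu T_1^d$, where $\mu\in K^*$, and $d$ and $\deg P$ are coprime and at least $2$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{homogenize}, it suffices to show that an initial form of $c$ is rigid. In the first case, an action fixing $c^*$ fixes every $T_i$. In the second case we may assume that $K$ is algebraically closed, and choose weights with $c^*=\mu'T_2^{\deg P}-\mu T_1^d$. By the theorem of Rentschler and Miyanishi \cite{Rentschler,Miyanishi}, the invariant ring of a nontrivial action on $K^{[2]}$ is generated by a coordinate. An irreducible invariant is therefore a coordinate. But $c^*$ is irreducible and singular at the origin.
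\end{proof}

\begin{lemma}\label{obstruction}
Let $n\geq2$, let $w\in\GA_n(C_s[Y])$ have components in $C[Y,z]$, and let $Q\in C[T_1,\ldots,T_n]$. Give $T_i$ the weight $v(w_i)$. Suppose that
\begin{enumerate}
\item $v(Q)=v(Y)$ and $v(Jw)>\sum_iv(w_i)$;
\item $w_i^*=s^{a_i}M_i$ with $M_i\in\kappa[t,Y,z]$ and $v(M_i)\geq0$, for each $i$;
\item the ideal of relations among the $w_i^*$ over $\kappa[s^{\pm1},t,Y]$ is generated by one element $c(Y,T)$, and $c(b-Q^*,T)$ is rigid over $\kappa(s,t,b)$, where $b$ is a new variable.
\end{enumerate}
Then $f=Y+Q(w)$ is not a coordinate of $C[Y,z]$.
\end{lemma}
\begin{proof}
Suppose that $C[Y,z]=C[f,g_1,\ldots,g_n]$. Let $g$ be any of these $n+1$ generators, and write $g=G(Y,w)$ with $G\in C_s[Y,T]$. We will show that $v(G)\geq0$.

Since $n\geq2$, there is a generator other than $f$ and $g$. Translating it gives a nontrivial action on $C_s[Y,T]\cong C_s[Y,z]$ that fixes $Y+Q$ and $G$. By Lemma \ref{homogenize}, there is a nontrivial action on $\kappa[s^{\pm1},t][Y,T]$ that fixes $b=Y+Q^*$ and $G^*$. It extends to $\kappa(s,t,b)[T]$. If $c$ divided $G^*$, then $c$ would be invariant, contrary to (3). Hence $G^*(Y,w^*)\neq0$, and therefore
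$$g^*=G^*(Y,w^*)\qquad\text{and}\qquad v(g)=v(G).$$
Thus $g^*$ lies both in $\kappa[s^{\pm1},t,Y,M_1,\ldots,M_n]$ and in $\kappa[s,t,Y,z]$. Comparing coefficients of the powers of $s$ gives $g^*\in\kappa[s,t,Y,M_1,\ldots,M_n]$. By (2), $v(G)\geq0$.

Each $z_i$ is a polynomial over $C$ in the generators. So $z_i=Z_i(Y,w)$ with $v(Z_i)\geq0$, and
$$-v(Jw)=v\bigl(\det(\partial Z_i/\partial T_j)\bigr)\geq-\sum_jv(T_j).$$
This contradicts (1).
\end{proof}

In each application, the $w_i^*$ will have transcendence degree $n-1$ over $\kappa(s,t,Y)$. The ideal in (3) is then a prime of height one, so any irreducible relation generates it.

Finally, we describe the automorphisms that are not formally tame. Let $A=k$ be a field. Then $\Lambda$ is the Tate algebra in $y_1,\ldots,y_m$ over $k((x))$. It is factorial and Jacobson, and each maximal ideal is the kernel of evaluation at a point whose coordinates lie in the valuation ring of a finite extension of $k((x))$ \cite[\S5.2.6, \S7.1.1]{BGR}. Unless indicated otherwise, degrees below are degrees in $z_1,z_2$.

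\begin{lemma}\label{forms}
Let $A=k$ be a field and $\phi\in\GA_2(S^{[m]})\setminus\FT$. There are nonzero homogeneous forms $U_1,U_2\in D[[x]][z_1,z_2]$ of positive degree satisfying one of the following.
\begin{enumerate}
\item[(a)] $qU_2=pU_1^d$, where $d\geq2$, the elements $p,q\in\Lambda$ are nonzero and coprime, and $q\notin\Lambda^*$.
\item[(b)] $(\bar U_1,\bar U_2)=(pU,qU)$, where $0\neq U\in D[z_1,z_2]$, the elements $p,q\in D$ are nonzero and coprime, and $(p,q)\neq D$.
\end{enumerate}
Moreover, there is a bound $B$ such that, for every $N\geq1$, some integral $w\in E\phi E$ has $\deg w_i\leq B$ and $w_i\equiv U_i\pmod{x^N}$ for $i=1,2$.
\end{lemma}
\begin{proof}
Consider the $u\in\hat E\circ\phi$ for which $\deg u_1+\deg u_2$ is minimal. Let $\mathcal U$ consist of those whose top forms $U_1,U_2$ have coefficients in $D[[x]]$ and are nonzero modulo $x$. Any minimal $u$ is brought into $\mathcal U$ by some $\delta_\tau$. We first show that the top forms of some $u\in\mathcal U$ satisfy (a) or (b).

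Suppose that some $u\in\mathcal U$ has components of different degrees, say $\deg u_1<\deg u_2$. By the Jung--van der Kulk theorem, $U_2=(p/q)U_1^d$ with $d\geq2$ and $p,q$ coprime. If $q$ were a unit, an elementary over $\Lambda$ would lower the degree. So (a) holds.

Now suppose that all $u\in\mathcal U$ have $\deg u_1=\deg u_2=e$. We claim that $\bar U_1$ and $\bar U_2$ are always proportional. For $e\geq2$ this follows from the same theorem. If it failed for $e=1$, then $Ju\in k^*x^{\IZ}$ would have order zero, so $Ju\in k^*$. The linear part of $u$ would be the product of an element of $\GL_2(D)$ and a matrix of determinant one congruent to the identity modulo $x$. Such a matrix has a unit entry and is thus a product of elementary matrices. This would give $\phi\in\hat E$, a contradiction.

Hence we can always write $(\bar U_1,\bar U_2)=(pU,qU)$ with $p,q\in D$ coprime. Assume that (b) never holds. The forms of degree $e$ over $D$ make up a Noetherian module, so we can choose $u\in\mathcal U$ with $D\bar U_1$ maximal. Since $(p,q)=D$, applying an element of $\GL_2(D)$ and rescaling the second component gives an element of $\mathcal U$ whose first top form reduces to $U$. By maximality, $D\bar U_1=DU$, so $\bar U_2=a_0\bar U_1$ with $a_0\in D$. Then $(u_1,x^{-j}(u_2-a_0u_1))\in\mathcal U$ for some $j\geq1$. Its first component is unchanged, so the argument can be repeated indefinitely. In the limit, $U_2=aU_1$ with $a\in D[[x]]$. Then $\deg(u_2-au_1)<e$, contradicting minimality.

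For the last assertion, write the element just found as $u=\hat\psi\circ\phi$, and express $\hat\psi$ as a product of elementaries, elements of $\GL_2(D)$ and maps $\delta_\tau$. Let $B$ be the product of the degrees of these factors and of $\phi$. Put $e_i=\deg u_i$. For large $L$,
$$\delta_{(Le_1,Le_2)}\circ\hat\psi\circ\phi\circ\delta_{(-L,-L)}\equiv(U_1,U_2)\pmod{x^N}.$$
Truncate the Laurent series occurring in the elementary factors at a sufficiently high order. This preserves the congruence and replaces $\hat\psi$ by an element of $E$.
\end{proof}

\subsection{Main Theorems}\label{maintheorems}

\begin{maintheorem}\label{mt1}
Let $A$ be a domain. For $0\leq i\leq\ell$, let $\phi_i\in\FT$, and let $\alpha_i\in\GA_{m+2}(R)$ satisfy $\alpha_i(y_j)\equiv y_j\pmod x$ for all $j$. Suppose that each of the maps
$$\omega_i=\alpha_i\circ\phi_i\circ\cdots\circ\alpha_\ell\circ\phi_\ell$$
is integral. Then there is $\theta\in\IA_{m+2}(R)$ with $\theta(y_j)=\omega_0(y_j)$ for all $j$.
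\end{maintheorem}
\begin{proof}
We show by descending induction that $\omega_i\in\M(D[x])\circ\IA_{m+2}(R)$, starting from $\omega_{\ell+1}=\id$. Suppose that $\omega_{i+1}=w\circ\theta$ has this form. Then $\phi_i\circ w=\alpha_i^{-1}\circ\omega_i\circ\theta^{-1}$ is integral, so it lies in $\M(D[x])$ by Lemma \ref{chain}. By Lemma \ref{push}, $\omega_i$ has the required form. Since elements of $\M(D[x])$ fix each $y_j$, the case $i=0$ gives the theorem.
\end{proof}

\begin{remark}
This contains Main Theorem 2 of \cite{Lewis}. There one composes maps $\delta_{\tau_i}^{-1}\circ\alpha_i\circ\delta_{\tau_i}\circ\rho_i\circ\Phi_i$, with $\alpha_i\in\IA_{m+2}(R)$, $\rho_i$ a generalized permutation and $\Phi_i$ elementary over $S^{[m]}$. The vector $\tau_i$ clears the denominators of the product from the $i$th factor on. To recover that statement, take $\phi_i=\delta_{\tau_i}\circ\rho_i\circ\Phi_i\circ\delta_{\tau_{i+1}}^{-1}\in E$, with $\tau_{\ell+1}=0$.
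\end{remark}

\begin{maintheorem}\label{mt2}
Let $A=k$ be a field and $\phi\in\GA_2(S^{[m]})\setminus\FT$. There are an integral $w\in E\phi E$, an integer $N\geq1$ and $\alpha\in\IA_{m+2}(R)$ such that the $y$-components of $\alpha\circ(w|_{x\mapsto x^N})$ are not a partial system of coordinates over $R$. If $m=1$, one can take $N=1$ and $\alpha=(y+xz_2^d,z_1,z_2)$ for some $d\geq2$.
\end{maintheorem}
\begin{proof}
If $(f,y_2,\ldots,y_m)$ is a partial system of coordinates over $R$, then $f$ is a coordinate after any base change $R[y_2,\ldots,y_m]\to C$. We will contradict this with Lemma \ref{obstruction}, treating the two cases of Lemma \ref{forms} in turn. Case (b) cannot occur when $m=1$, because $D$ is then a principal ideal domain.

\smallskip\noindent{\em Case (a).} Here no substitution in $x$ is needed. Some prime factor of $q$ does not divide $p$, so some maximal ideal of $\Lambda$ contains $q$ but not $p$. This gives a finite extension of $k((x))$, whose valuation ring we identify with $\kappa[[s]]$, and a point $\eta\in\kappa[[s]]^m$ with $q(\eta)=0\neq p(\eta)$. The substitution
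$$(y_1,\ldots,y_m)=\eta+(Y,t_1,\ldots,t_{m-1})$$
maps $D[[x]]$ to $\kappa[[s,t,Y]]$. It is injective, since $x$ has nonzero image and the induced map $D\to\kappa[[t,Y]]$ is injective.

Give $s$ weight $1$, give $Y$ and all the $t_i$ weight $\beta$, and give $z_1,z_2$ weight $\gamma$. The $U_i$ are homogeneous in $z$. So for large $\beta$, the initial forms of $p,q,U_1,U_2$ do not depend on $\beta$ or $\gamma$: one takes the part of least degree in $(Y,t)$, and within it the least power of $s$. Thus
$$p^*\in\kappa^*s^{\IZ},\qquad q^*=s^aP,\qquad U_i^*=s^{a_i}M_i,$$
where $P\in\kappa[t,Y]$ is nonconstant and $M_i\in\kappa[t,Y,z]$. After renumbering the $y_i$, we may assume that $j=\deg_YP\geq1$.

For each $\beta$, determine $\gamma$ by the equation $v(x)+d\,v(U_2)=\beta$. Then both $v(U_2)$ and
$$v(U_1)=\bigl(v(U_2)+v(q)-v(p)\bigr)/d$$
tend to infinity with $\beta$. Fix $\beta$ so large that $v(M_1),v(M_2)\geq0$.

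Choose $w$ as in Lemma \ref{forms}, congruent to $(U_1,U_2)$ modulo $x^L$. Then $v(w_i-U_i)\geq Lv(x)-B|\gamma|$. Also $x^L$ divides $Jw$, since $U_1$ and $U_2$ are algebraically dependent. For large $L$ we therefore have $w_i^*=U_i^*$ and $v(Jw)>v(w_1)+v(w_2)$. So conditions (1) and (2) of Lemma \ref{obstruction} hold with $Q=xT_2^d$.

The relation $c=q^*T_2-p^*T_1^d$ is irreducible, being linear in $T_2$ with coprime coefficients. Substituting $Y=b-x^*T_2^d$ turns $q^*T_2$ into a polynomial in $T_2$ of degree $dj+1$. Hence condition (3) holds by Lemma \ref{rigid}(2). It follows that $y_1+xw_2^d=\eta_1+Y+Q(w)$ is not a coordinate over $C$. We take for $\alpha$ the elementary that adds $xz_2^d$ to $y_1$.

\smallskip\noindent{\em Case (b).} We may change the variables $y$ by a $k$-automorphism of $D$, since this only conjugates $\alpha$ within $\IA_{m+2}(R)$. By Noether normalization, we can thus assume that $p$ and $q$ are monic in $y_1$ up to scalars.

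Let $\kappa$ be an algebraic closure of $k$, and let $\xi\in\kappa^m$ be a common zero of $p$ and $q$. The ring $\kappa[[t]]$ in one variable has infinite transcendence degree over $\kappa$, so there is an embedding $k[y_2,\ldots,y_m]\to\kappa[[t]]$ with $y_i\equiv\xi_i\pmod t$. After a finite extension, again written $\kappa[[t]]$, the polynomials $p$ and $q$ split into linear factors in $y_1$. They have no common root, but they have roots $\eta$ and $\eta'$, respectively, that are both congruent to $\xi_1$.

Give $t$ weight $1$, and set $\beta_0=v(\eta-\eta')>0$. Giving weight $\beta_0$ to $y_1-\eta$ or to $y_1-\eta'$ defines the same valuation. After exchanging the two components if necessary, we may assume that it satisfies $v(p)\leq v(q)$. Now put $Y=y_1-\eta$, and let $v(Y)$ increase from $\beta_0$. The function $v(p)-v(q)$ is continuous and piecewise linear, and it tends to $+\infty$ because $p(\eta)=0\neq q(\eta)$. Fix $v(Y)=\beta$ at its largest zero, which is rational. The slope to the right of this zero is positive and equals $\ord_Yp^*-\ord_Yq^*$. So if $p^*/q^*=p_1/q_1$ in lowest terms in $\kappa[t,Y]$, then $j=\deg_Yp_1\geq1$.

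Take $C=\kappa[[s,t]]$ with $s=x$ of weight $\beta$. Give $z_1,z_2$ the common weight for which $v(pU)=v(qU)=0$. By Lemma \ref{forms} there is an integral $w\in E\phi E$ with $\bar w=(pU,qU)$. For large $N$, the map $w'=w|_{x\mapsto x^N}$ has initial forms $p^*U^*$ and $q^*U^*$, and $x$ divides $Jw'$. So conditions (1) and (2) of Lemma \ref{obstruction} hold for $w'$ with $Q=xT_1$.

The relation $c=q_1T_1-p_1T_2$ is irreducible. After the substitution $Y=b-xT_1$, its initial form for auxiliary weights $v(T_2)\ll v(T_1)<0$ is a nonzero multiple of $T_1^jT_2$. Hence condition (3) holds by Lemma \ref{rigid}(1), and $y_1+xw'_1$ is not a coordinate over $C$. We take for $\alpha$ the elementary that adds $xz_1$ to $y_1$.
\end{proof}

\begin{remark}
For $m\geq2$, the argument of case (b) applies to the linear automorphism $(xz_1+y_1U,\ xz_2+y_2U)$, where $U=y_2z_1-y_1z_2$. So $\GL_2(S^{[m]})$ is not admissible, which explains the appearance of $\GL_2(D)$ rather than $\GL_2(\Lambda)$ in the definition of $\hat E$. We do not know whether the substitution $x\mapsto x^N$ can be avoided in case (b).
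\end{remark}

The last theorem shows that neither Main Theorem 2 nor Theorem 3(1) of \cite{Lewis} extends to any $n\geq3$.

\begin{maintheorem}\label{mt3}
Let $A$ be any nonzero ring, $m\geq1$ and $n\geq3$. The group generated by $\EA_n(S^{[m]})$ and the $\delta_\tau$ is not admissible. Explicitly, put $p=y_1z_2+z_1^2$ and
$$f=y_1+x\,z_3\cdots z_n\,(x^2z_1+y_1p).$$
Then $(f,y_2,\ldots,y_m)$ is not a partial system of coordinates over $R$, although it consists of the $y$-components of $\alpha\circ\delta_\tau\circ\phi$, where $\alpha\in\IA_{m+n}(R)$, $\phi\in\EA_n(S^{[m]})$, and $\tau$ is minimal such that $\delta_\tau\circ\phi$ is integral.
\end{maintheorem}
\begin{proof}
We use Smith's commutator \cite{Smith}. Omitting the fixed variables, let
$$g=(z_1+y_1z_3,\ z_2-2z_1z_3-y_1z_3^2,\ z_3),\qquad h=(z_1,\ z_2,\ z_3+x^{-2}p).$$
The map $g$ is a product of two elementaries and preserves $p$. Put $\phi=h^{-1}\circ g\circ h\circ g^{-1}$ and $\tau=(2,4,0,\ldots,0)$. Then
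$$w=\delta_\tau\circ\phi=(x^2z_1+y_1p,\ x^4z_2-2x^2z_1p-y_1p^2,\ z_3,\ldots,z_n),$$
so $\tau$ is minimal. We have $f=(\alpha\circ w)(y_1)$, where $\alpha$ adds $xz_1z_3\cdots z_n$ to $y_1$.

Map $A$ to a field $\kappa$, send $y_2,\ldots,y_m$ to zero, and put $C=\kappa[[s]]$, $s=x$ and $Y=y_1$. Use the weights $v(x)=1$, $v(Y)=2$, $v(z_2)=-3$, and $v(z_i)=0$ for $i\neq2$. Then
$$w_1^*=Y^2z_2,\qquad w_2^*=-Y^3z_2^2,\qquad w_i^*=z_i\quad(i\geq3),$$
of weights $1,0,\ldots,0$, while $Jw=x^6$. So conditions (1) and (2) of Lemma \ref{obstruction} hold with $Q=xT_1T_3\cdots T_n$. The relations are generated by $c=T_1^2+YT_2$, and
$$c(b-Q^*,T)=T_1^2+bT_2-xT_1T_2\cdots T_n.$$
Since $n\geq3$, the last term is the form of top degree. This polynomial is therefore rigid by Lemma \ref{rigid}(1), and Lemma \ref{obstruction} shows that $f$ is not a coordinate over $C$.
\end{proof}

\begin{thebibliography}{99}

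\bibitem{ADWW} A.~Asok, A.~Dubouloz, M.~Wendt and T.~Wittich, {\em On biregular cancellation: reconsidering the theorem economy}, arXiv:2612.13509.

\bibitem{BP} J.~Blanc and P.-M.~Poloni, {\em Bivariables and V\'en\'ereau polynomials}, arXiv:2004.10739.

\bibitem{BGR} S.~Bosch, U.~G\"untzer and R.~Remmert, {\em Non-Archimedean Analysis}, Springer, Berlin, 1984.

\bibitem{DHM} H.~Derksen, O.~Hadas and L.~Makar-Limanov, {\em Newton polytopes of invariants of additive group actions}, J. Pure Appl. Algebra, 156 (2001), pp.~187--197.

\bibitem{DL} A.~K. Dutta and A.~Lahiri, {\em On residual and stable coordinates}, arXiv:1908.03549.

\bibitem{EP} E.~Edo and P.-M.~Poloni, {\em On the closure of the tame automorphism group of affine three-space}, arXiv:1403.2843.

\bibitem{EO} M.~El Kahoui and M.~Ouali, {\em A note on residual coordinates of polynomial rings}, J. Commut. Algebra, 10 (2018), pp.~317--326.

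\bibitem{Essen} A.~van den Essen, {\em Polynomial Automorphisms and the Jacobian Conjecture}, Birkh\"auser, Basel, 2000.

\bibitem{Furter} J.-P.~Furter, {\em On the variety of automorphisms of the affine plane}, J. Algebra, 195 (1997), pp.~604--623.

\bibitem{Lewis} D.~Lewis, {\em Strongly residual coordinates over $A[x]$}, arXiv:1304.1765.

\bibitem{Vtype} D.~Lewis, {\em V\'en\'ereau-type polynomials as potential counterexamples}, arXiv:1007.2230.

\bibitem{ML} L.~Makar-Limanov, {\em On the hypersurface $x+x^2y+z^2+t^3=0$ in $\IC^4$ or a $\IC^3$-like threefold which is not $\IC^3$}, Israel J. Math., 96 (1996), pp.~419--429.

\bibitem{Miyanishi} M.~Miyanishi, {\em $G_a$-action of the affine plane}, Nagoya Math. J., 41 (1971), pp.~97--100.

\bibitem{OpenAI} OpenAI, {\em An explicit failure of complex affine-space cancellation}, preprint, September 2026, github.com/openai/math.

\bibitem{Rentschler} R.~Rentschler, {\em Op\'erations du groupe additif sur le plan affine}, C. R. Acad. Sci. Paris S\'er. A, 267 (1968), pp.~384--387.

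\bibitem{Sathaye} A.~Sathaye, {\em Polynomial ring in two variables over a D.V.R.: a criterion}, Invent. Math., 74 (1983), pp.~159--168.

\bibitem{Smith} M.~K. Smith, {\em Stably tame automorphisms}, J. Pure Appl. Algebra, 58 (1989), pp.~209--212.

\end{thebibliography}

\end{document}
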